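\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{\{0,1\}^\omega}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\lfs}{\mathsf{LFS}}
\newcommand{\LFS}{\mathbf{LFS}}
\newcommand{\ptime}{\mathsf{P}}
\newcommand{\nptime}{\mathsf{NP}}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title{On Oracles That Are Not Low for Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle is low for speed if it never shortens the time needed to decide a computable language by more than a polynomial. Settling questions of Bayer and Slaman, Bienvenu and Downey proved that such oracles form a set of measure~$0$, and that none of them is Schnorr random, of DNC degree, or of non-zero low c.e.\ degree. We give short proofs of all these results from one elementary separation property. The proofs need neither priorities nor the construction behind Blum's speed-up theorem. The last one also gives a stronger statement: a low set that computes a non-computable c.e.\ set is not low for speed.
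\end{abstract}

\section{Introduction}

It has been known since the work of Baker, Gill and Solovay~\cite{BGS} that an oracle can change complexity theory drastically, to the point of deciding $\ptime$ versus $\nptime$ either way. Allender proposed to study the oracles that change nothing. An oracle~$A$ is \emph{low for speed} if, whenever a machine with oracle~$A$ decides a computable language in time~$f$, some machine without oracle decides that language in time $p\circ f$, where $p$ is a polynomial. (The function $f$ need not be computable.) Every member of $\ptime$ has this property, and Allender asked whether anything else does. The answer is yes.

\begin{theorem}[Bayer--Slaman~\cite{Bayer}]\label{thm:bs}
Some non-computable, computably enumerable (c.e.) set is low for speed.
\end{theorem}

Bayer and Slaman's work left open whether the class $\lfs$ of low for speed oracles has measure $0$ or $1$. It also left open whether the class $\LFS$ of their Turing degrees is closed downward or under join. Bienvenu and Downey~\cite{BD} answered these questions. Their main results, which we collect in one statement, say that three kinds of oracles always speed up some computation.

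\begin{theorem}[Bienvenu--Downey {\cite[Theorems 4.1, 5.8 and 5.1]{BD}}]\label{thm:main}
An oracle $A$ is not low for speed in each of the following cases:
\begin{itemize}
\item[(i)] $A$ is Schnorr random (so $\lfs$ has measure $0$);
\item[(ii)] $A$ computes a diagonally non-computable (DNC) function;
\item[(iii)] $A$ has non-zero, low, c.e.\ Turing degree.
\end{itemize}
\end{theorem}

Downey and Harrison-Trainor~\cite{DHT} have since built a low for speed set of minimal degree, but we know of no proofs of Theorem~\ref{thm:main} other than those of Bienvenu and Downey. For (i) they build a sparse set that is hard almost everywhere, by diagonalizing against machines in order of priority. For (ii) they adapt the proof of Blum's speed-up theorem. For (iii) they use a priority construction, first for c.e.\ sets and then, with a modulus of convergence, for c.e.\ degrees.

In this paper we give a simpler proof of the whole theorem. In Section~\ref{sec:sep} we observe that lowness for speed implies a separation property for polynomial-time sets. After that we have to defeat only a list of polynomial-time sets, and these can be handled independently of one another. Section~\ref{sec:null} proves (i), and Section~\ref{sec:degrees} proves (ii) and a stronger form of (iii). Section~\ref{sec:closure}, which is not needed for Theorem~\ref{thm:main}, recalls how the closure questions are then answered.

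Several ingredients are borrowed. From~\cite{BD} we take the machine that answers $0$ early when its oracle says it may, the use of random bits to avoid a set with one string of each length, and the padding of an input by the duration of an oracle computation. The passage from a machine to the set of inputs on which it halts in polynomial time is standard in the theory of complexity cores~\cite{Lynch,ORS}. Our diagonal sets are variants of Post's simple set~\cite{Post}, whose resource-bounded analogues go back to Flajolet and Steyaert~\cite{FS}. Lowness enters through a guessing argument in the style of Robinson~\cite{Robinson}, as it does in~\cite{BD}. Our contribution is the reduction to separation and the short constructions that it permits.

We identify binary strings with integers through the length-lexicographic order, and sets of integers with elements of $\cs$. We write $Z\uh n$ for the first $n$ bits of $Z$, and $\lambda$ for Lebesgue measure. Pairs are coded by Cantor's function, so that $\tuple{a,b}\geq\max(a,b)$, and $\tuple{e,a,t}$ stands for $\tuple{e,\tuple{a,t}}$. An oracle machine must write down a query in order to ask it. The $i$-th partial computable function is $\varphi_i$. The only outside facts used to prove Theorem~\ref{thm:main} are textbook ones, chiefly the $s$-$m$-$n$ theorem and the limit lemma; see~\cite{DH}.

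\section{A separation property}\label{sec:sep}

Call a set $S\subseteq\N$ \emph{$A$-quick} if, with oracle $A$, one can decide whether $n\in S$ in time polynomial in $n$. In other words, $\{0^n\mid n\in S\}\in\ptime^A$. Call $S$ \emph{quick} if this can be done without an oracle.

We fix a uniformly computable list $Q_0,Q_1,\ldots$ in which every quick set occurs infinitely often. For instance, let $Q_{\tuple{i,c,j}}$ be the set of $n$ such that the $i$-th Turing machine accepts $0^n$ within $(n+2)^c$ steps.

\begin{lemma}\label{lem:sep}
Let $S$ be $A$-quick, and let $R$ be a computable set disjoint from $S$. If every quick superset of $S$ meets $R$, then $A$ is not low for speed.
\end{lemma}

\begin{proof}
Decide $L=\{0^n\mid n\in R\}$ with oracle $A$ as follows. Given an input of length $n$, test whether $n\in S$. If so, reject; if not, run a fixed algorithm for $L$. This is correct because $S\cap R=\emptyset$, and it takes polynomial time on all inputs whose length is in $S$.

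If $A$ were low for speed, there would therefore be a machine $N$ without oracle that decides $L$, and a polynomial $q$, such that $N$ rejects $0^n$ within $q(n)$ steps for every $n\in S$. Then
\[
\{n\mid N\text{ rejects }0^n\text{ within }q(n)\text{ steps}\}
\]
would be a quick superset of $S$ disjoint from $R$.
\end{proof}

In~\cite{BD}, running time is a function of the input. One could instead use the worst case over each input length, which asks less of a low for speed oracle. The proof above is valid under both conventions, and hence so is our proof of Theorem~\ref{thm:main}.

\section{Why is $\lfs$ a nullset?}\label{sec:null}

A \emph{Schnorr test} is a uniformly effectively open sequence $(U_n)$ of subsets of $\cs$ such that $\lambda(U_n)\leq 2^{-n}$ and $\lambda(U_n)$ is computable uniformly in $n$. A sequence is \emph{Schnorr random} if it lies outside $\bigcap_n U_n$ for every such test.

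\begin{theorem}\label{thm:schnorr}
There is a Schnorr test $(U_n)$ with $\lfs\subseteq\bigcap_n U_n$. Hence $\lfs$ has measure $0$ and contains no Schnorr random.
\end{theorem}

\begin{proof}
For each $e$, put into $R$ the first string of length $e$ that belongs to $Q_e$, if there is one. The set $R$ is computable and has at most one string of each length. Let
\[
U_n=\{Z\in\cs \mid Z\uh e\in R\text{ for some }e>n\}.
\]
Each length $e$ contributes a clopen set, computable from $e$, of measure at most $2^{-e}$. Thus $\lambda(U_n)\leq 2^{-n}$, and the lengths $e\leq m$ determine $\lambda(U_n)$ to within $2^{-m}$. So $(U_n)$ is a Schnorr test.

Suppose $A\notin U_n$. Then the $A$-quick set $S=\{A\uh e\mid e>n\}$ is disjoint from $R$. Any quick superset of $S$ equals $Q_e$ for some $e>n$. It contains a string of length $e$, namely $A\uh e$, so it meets $R$. By Lemma~\ref{lem:sep}, $A$ is not low for speed.
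\end{proof}

In~\cite{BD}, the machines of index at most $n$ compete for the single string of length $n$, so one must record which of them are still active and bound how often each is passed over. Here each length serves one index only.

\section{Degrees with no low for speed member}\label{sec:degrees}

An arbitrary member of a Turing degree may give access to its information very slowly. Padding makes this harmless. For any oracle machine $\Gamma$, the set
\[
\{\tuple{e,a,t}\mid \Gamma^A(e)\text{ outputs }a\text{ within }t\text{ steps}\}
\]
is $A$-quick, since $e$, $a$ and $t$ are all at most $\tuple{e,a,t}$.

We begin with (ii). A total function $f$ is \emph{DNC} if $f(i)\neq\varphi_i(i)$ whenever $\varphi_i(i)$ is defined.

\begin{theorem}\label{thm:dnc}
An oracle $A$ that computes a DNC function $f$ is not low for speed.
\end{theorem}

\begin{proof}
For each $e$, let $\tuple{e,a_e,t_e}$ be the least element of $Q_e$ with first coordinate $e$, if there is one. Let $R$ be the set of these triples. It is computable, because whether $x=\tuple{e,a,t}$ lies in $R$ depends only on $Q_e\cap[0,x]$.

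The map $e\mapsto a_e$ is partial computable, so the $s$-$m$-$n$ theorem gives a total computable $d$ with $\varphi_{d(e)}(d(e))=a_e$ whenever $a_e$ is defined. For such $e$ we have $f(d(e))\neq a_e$. Choose $\Gamma$ with $\Gamma^A=f\circ d$. Then the $A$-quick set
\[
S=\{\tuple{e,a,t}\mid \Gamma^A(e)\text{ outputs }a\text{ within }t\text{ steps}\}
\]
is disjoint from $R$. Since $\Gamma^A$ is total, every $e$ is the first coordinate of an element of $S$. So if $S\subseteq Q_e$, then $\tuple{e,a_e,t_e}$ exists and lies in $Q_e\cap R$. Lemma~\ref{lem:sep} applies.
\end{proof}

Every Martin-L\"of random computes a DNC function~\cite{Kucera}, so we also recover the fact that no low for speed oracle computes a Martin-L\"of random~\cite[Proposition 5.7]{BD}.

We turn to (iii). A set $A$ is \emph{low} if $A'\leq_T\emptyset'$. Every member of a non-zero low c.e.\ degree satisfies the hypothesis of the next theorem, which does not require $A$ itself to have c.e.\ degree.

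\begin{theorem}\label{thm:low}
If $A$ is low and computes a non-computable c.e.\ set $B$, then $A$ is not low for speed.
\end{theorem}

\begin{proof}
Let $\Gamma^A$ be the characteristic function of $B$, and put
\[
S=\{\tuple{a,t}\mid\Gamma^A(a)\text{ outputs }0\text{ within }t\text{ steps}\},
\qquad
C=\{\tuple{a,t}\mid a\in B,\ t\in\N\}.
\]
These sets are disjoint, $S$ is $A$-quick, and $C$ is c.e.

If $S\subseteq Q_e$, then $Q_e\cap C$ is infinite. Otherwise $Q_e\setminus C$ would be computable. The first coordinates of its elements form exactly the complement of $B$, so this complement would be c.e., and $B$ would be computable.

The statement $S\subseteq Q_e$ is $\Pi^0_1$ relative to $A$, uniformly in $e$, so it is decided by $A'\leq_T\emptyset'$. By the limit lemma there is a computable $\{0,1\}$-valued function $h$ such that $\lim_s h(e,s)$ is $1$ if $S\subseteq Q_e$ and is $0$ otherwise. For each $k=\tuple{e,j}$, search in parallel for
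\begin{itemize}
\item[(a)] a number $x\geq k$ in $Q_e\cap C$;
\item[(b)] a number $s\geq k$ with $h(e,s)=0$.
\end{itemize}
Stop at the first success. If it is of type (a), put the number $x$ found into $R$.

Every search stops, since (a) has a solution when $S\subseteq Q_e$, and (b) has one otherwise. A number $x$ can enter $R$ only through the searches with $k\leq x$, so $R$ is computable. Also $R\subseteq C$, so $R$ is disjoint from $S$. Finally, suppose $S\subseteq Q_e$. For $j$ large enough, (b) has no solution, so search $\tuple{e,j}$ puts an element of $Q_e$ into $R$. Lemma~\ref{lem:sep} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Note that the last argument never approximates~$A$. For this reason nothing has to be restarted, and c.e.\ sets and c.e.\ degrees need no separate treatment.

\section{Closure properties of $\LFS$}\label{sec:closure}

For completeness, we recall how the two closure questions are answered. The arguments in this section are those of Bienvenu and Downey, and we claim no simplification of them. They need one further source of low for speed sets.

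\begin{proposition}[{\cite[Theorem 5.3]{BD}}]\label{prop:gen}
If $G$ is $1$-generic, then $X_G=\{0^{2^n}\mid n\in G\}$ is low for speed.
\end{proposition}

\begin{proof}
Suppose $M^{X_G}$ decides a computable language $L$. A string $\tau$, taken as a guess at a prefix of $G$, answers all queries except the $0^{2^n}$ with $n\geq|\tau|$. Write $M^\tau(x)$ for the resulting computation, taken to diverge if it makes an unanswered query. The set of $\tau$ for which some $M^\tau(x)$ halts with a value other than $L(x)$ is c.e.\ and contains no prefix of $G$. By $1$-genericity, some prefix $\sigma$ of $G$ has no extension in this set.

On input $x$, for $m=0,1,\ldots$, run $M^\tau(x)$ for $2^m$ steps for each extension $\tau$ of $\sigma$ by $m+1$ bits, and output the first answer found. By the choice of $\sigma$, any answer is correct. Queries made within $2^m$ steps have length at most $2^m$, so an answer appears at the latest when $2^m$ first reaches the running time of $M^{X_G}(x)$. The total time is polynomial in $2^m$, and hence in that running time.
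\end{proof}

\begin{corollary}[{\cite[Corollary 5.2 and Theorem 5.6]{BD}}]
The class $\LFS$ is closed neither downward (even among c.e.\ degrees) nor under join.
\end{corollary}

\begin{proof}
By Sacks's splitting theorem~\cite{Sacks}, every non-computable c.e.\ set computes a non-computable low c.e.\ set. Apply this to the set of Theorem~\ref{thm:bs}. By Theorem~\ref{thm:low}, the degree of the low set obtained is not in $\LFS$.

For the join, let $G$ be $1$-generic relative to $\emptyset'$. So is the symmetric difference $H=G\mathbin{\triangle}\emptyset'$, being the image of $G$ under a $\emptyset'$-computable flipping of bits. Since $X_G\equiv_T G$ and $X_H\equiv_T H$, both degrees are in $\LFS$ by Proposition~\ref{prop:gen}. Their join computes $\emptyset'$, and hence a DNC function, so it is not in $\LFS$ by Theorem~\ref{thm:dnc}.
\end{proof}

\begin{thebibliography}{DHT22}

\bibitem[Bay12]{Bayer}
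Robertson Bayer.
\newblock {\em Lowness for Computational Speed}.
\newblock PhD thesis, University of California, Berkeley, 2012.

\bibitem[BD18]{BD}
Laurent Bienvenu and Rod Downey.
\newblock On low for speed oracles.
\newblock In {\em STACS 2018}, LIPIcs 96, pages 15:1--15:13, 2018.
\newblock Theorem numbers and comparisons refer to the December 2017 version, arXiv:1712.09710.

\bibitem[BGS75]{BGS}
Theodore Baker, John Gill, and Robert Solovay.
\newblock Relativizations of the $\mathcal{P}=?\,\mathcal{NP}$ question.
\newblock {\em SIAM Journal on Computing}, 4(4):431--442, 1975.

\bibitem[DH10]{DH}
Rodney Downey and Denis Hirschfeldt.
\newblock {\em Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem[DHT22]{DHT}
Rod Downey and Matthew Harrison-Trainor.
\newblock A minimal set low for speed.
\newblock {\em Journal of Symbolic Logic}, 2022. arXiv:2011.09174.

\bibitem[FS74]{FS}
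Philippe Flajolet and Jean-Marc Steyaert.
\newblock On sets having only hard subsets.
\newblock In {\em ICALP 1974}, Lecture Notes in Computer Science 14. Springer, 1974.

\bibitem[Ku{\v c}85]{Kucera}
Anton{\'\i}n Ku{\v c}era.
\newblock Measure, $\Pi^0_1$-classes and complete extensions of PA.
\newblock In {\em Recursion Theory Week}, Lecture Notes in Mathematics 1141, pages 245--259. Springer, 1985.

\bibitem[Lyn75]{Lynch}
Nancy Lynch.
\newblock On reducibility to complex or sparse sets.
\newblock {\em Journal of the ACM}, 22:341--345, 1975.

\bibitem[ORS85]{ORS}
Pekka Orponen, David Russo, and Uwe Sch{\"o}ning.
\newblock Polynomial levelability and maximal complexity cores.
\newblock In {\em ICALP 1985}, Lecture Notes in Computer Science 194. Springer, 1985.

\bibitem[Pos44]{Post}
Emil Post.
\newblock Recursively enumerable sets of positive integers and their decision problems.
\newblock {\em Bulletin of the American Mathematical Society}, 50:284--316, 1944.

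\bibitem[Rob71]{Robinson}
Robert W. Robinson.
\newblock Interpolation and embedding in the recursively enumerable degrees.
\newblock {\em Annals of Mathematics}, 93:285--314, 1971.

\bibitem[Sac63]{Sacks}
Gerald Sacks.
\newblock On the degrees less than $0'$.
\newblock {\em Annals of Mathematics}, 77:211--231, 1963.

\end{thebibliography}

\end{document}
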